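\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{statement}[theorem]{Statement}
\newtheorem{question}[theorem]{Question}

\newcommand{\seq}[1]{\langle #1\rangle}
\newcommand{\set}[1]{\{#1\}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\RCA}{\mathsf{RCA}}
\newcommand{\WKL}{\mathsf{WKL}}
\newcommand{\RT}{\mathsf{RT}}
\newcommand{\TT}{\mathsf{TT}}
\newcommand{\BS}{\mathsf{B}\Sigma}
\newcommand{\IS}{\mathsf{I}\Sigma}
\newcommand{\CS}{\mathsf{C}\Sigma}
\newcommand{\ured}{\leq_{\mathrm{W}}}
\newcommand{\nured}{\nleq_{\mathrm{W}}}
\newcommand{\uequiv}{\equiv_{\mathrm{W}}}
\newcommand{\fo}{{}^1}
\newcommand{\eps}{\varepsilon}
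\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cW}{\mathcal{W}}

\begin{document}

\title{First-order parts of the tree theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dzhafarov, Solomon, and Valenti proved that the tree pigeonhole principle has the same first-order part in the Weihrauch degrees as the ordinary pigeonhole principle. Their reduction may raise its bound on the number of colors any finite number of times. We show that for $k$-colorings the optimal number of successive bounds is exactly $\lceil k/2\rceil$, and that the equality of first-order parts fails for every exponent $n\geq 2$. We then treat pairs in reverse mathematics. Unlike $\TT^1$ and $\RT^2_2$, the tree theorem $\TT^2_2$ is not $\Pi^1_1$-conservative over $\RCA_0+\BS^0_2$. It proves the $\Sigma^0_3$ cardinality scheme, so its known $\forall\Pi^0_4$-conservativity is optimal. On the other hand, it is $\Pi^1_1$-conservative once either $\neg\IS^0_2$ or $\BS^0_3$ is added to the base theory.
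\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Ramsey's theorem survives when the natural numbers are replaced by the full binary tree. Let $2^{<\omega}$ be the set of finite binary strings under the prefix relation $\preceq$. For $H\subseteq 2^{<\omega}$, write $H\cong 2^{<\omega}$ if the two are isomorphic as partial orders. A \emph{chain} is a finite set of pairwise comparable strings. The following principle is due to Chubb, Hirst, and McNicholl~\cite{CHM}.

\begin{statement}[Tree theorem, $\TT^n_k$]
For every coloring of the $n$-element chains with $k$ colors, there is an $H\cong 2^{<\omega}$ whose $n$-element chains all have the same color.
\end{statement}

\noindent Such an $H$ is called \emph{monochromatic}, and $\TT^1$ abbreviates $(\forall k)\,\TT^1_k$. Coloring a chain according to the lengths of its members shows that $\TT^n_k$ implies Ramsey's theorem $\RT^n_k$. Our subject is whether the tree version yields any more information about \emph{numbers}. This has been studied in two settings.

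The first is Weihrauch reducibility, where every problem $\mathsf P$ has a first-order part $\fo\mathsf P$, introduced by Dzhafarov, Solomon, and Yokoyama~\cite{DSY}. The main theorem of Dzhafarov, Solomon, and Valenti~\cite[Theorem 5.7 and Corollary 5.8]{DSV} is
\begin{equation}\label{eq:DSV}
\fo\TT^1_\N\uequiv\RT^1_\N .
\end{equation}
The subscript $\N$ means that the number of colors is finite but no bound on it is given. For the problem $\RT^1_+$, where a bound must be given, they showed that $\fo\TT^1_3\nured\RT^1_+$~\cite[Theorem 4.6]{DSV}. Pauly~\cite{Pauly} then proved that $\fo\TT^1_2\ured\RT^1_+$.

The second setting is reverse mathematics, where $\RT^1$ is equivalent to the bounding scheme $\BS^0_2$ (Hirst~\cite{Hirst}) and $\TT^1$ is strictly stronger (Corduan, Groszek, and Mileti~\cite{CGM}). After partial results in~\cite{CLWY,CWY}, Patey~\cite{Patey} recently proved that $\TT^1$, and indeed the ordered variable word theorem, is $\Pi^1_1$-conservative over $\RCA_0+\BS^0_2$. Hwang~\cite{Hwang} proved the same for $\RT^2_2$. The principle $\TT^2_2$ implies both $\TT^1$ and $\RT^2_2$, and Le Hou\'erou and Patey~\cite{LP} showed that it is conservative over $\RCA_0+\BS^0_2$ for $\forall\Pi^0_4$ sentences.

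In this article we first give the optimal form of~\eqref{eq:DSV}. Let $\RT^1_{[m]}$ be the pigeonhole principle in which an instance announces a bound on its colors and may later raise it, using at most $m$ bounds in all. We prove (Theorem~\ref{thm:sharp}) that
\[
\fo\TT^1_k\ured\RT^1_{[m]}\quad\text{if and only if}\quad k\leq 2m.
\]
Thus the number of revisions can be bounded independently of the instance. The reduction is uniform and implies~\eqref{eq:DSV}, and the case $m=1$ consists of the two results on $\RT^1_+$ quoted above. We also settle the analogue of~\eqref{eq:DSV} for every exponent: $\fo\TT^n_\N\uequiv\fo\RT^n_\N$ holds only for $n=1$ (Theorem~\ref{thm:exponent}).

The same obstruction appears in reverse mathematics. We show that $\TT^2_2$ proves a $\Pi_5$ sentence of arithmetic that is unprovable even in $\IS_2$ (Theorem~\ref{thm:card}). So $\TT^2_2$ is not $\Pi^1_1$-conservative over $\RCA_0+\BS^0_2$, it has more first-order consequences than $\RT^2_2$, and the class $\forall\Pi^0_4$ in~\cite{LP} cannot be enlarged to $\forall\Pi^0_5$. Finally, we prove that $\WKL_0+\TT^2_2$ \emph{is} $\Pi^1_1$-conservative over $\RCA_0+\BS^0_2+\neg\IS^0_2$ and over $\RCA_0+\BS^0_3$ (Theorem~\ref{thm:cons}). The first of these is the essential case of the conservation theorems for $\TT^1$ and $\RT^2_2$, and gives a common strengthening of them. We do not obtain an exact axiomatization of the first-order part of $\TT^2_2$; the remaining gap is described in Section~\ref{sec:questions}.

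\section{Preliminaries}\label{sec:prelim}

We write $\seq{}$ for the empty string and $2^{<n}$ for the set of strings of length less than $n$. Every string counts as an extension of itself. In a set of strings, the \emph{leaves} are the maximal elements, and the \emph{successors} of $\sigma$ are its minimal proper extensions. A number $n$ is identified with $\set{0,\dots,n-1}$.

For problems $\mathsf P$ and $\mathsf Q$, we have $\mathsf P\ured\mathsf Q$ \emph{via} functionals $\Phi$ and $\Psi$ if $\Phi$ sends each $\mathsf P$-instance $x$ to a $\mathsf Q$-instance, and $\Psi(x,y)$ solves $x$ whenever $y$ solves $\Phi(x)$. An instance of $\fo\mathsf P$ is a triple $\seq{A,\Delta,\Gamma}$ of a set and two functionals such that $\Delta(A)$ is a $\mathsf P$-instance and $\Gamma(A,y)(0)$ converges for each of its solutions $y$. The solutions to the triple are these numbers $\Gamma(A,y)(0)$. As problems, $\RT^n_k$ and $\TT^n_k$ ask for an infinite monochromatic set and a monochromatic $H\cong2^{<\omega}$, respectively. The problems $\RT^n_\N$ and $\TT^n_\N$ accept every coloring with finite range.

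\begin{definition}
For $m\geq1$, an instance of $\RT^1_{[m]}$ is a pair of functions $g,h:\omega\to\omega$ such that $h$ is nondecreasing, $h$ takes at most $m$ values, and $g(x)<h(x)$ for all $x$. Its solutions are the infinite sets monochromatic for $g$.
\end{definition}

\noindent Clearly $\RT^1_+\uequiv\RT^1_{[1]}\ured\RT^1_{[2]}\ured\cdots\ured\RT^1_\N$.

For subsystems of arithmetic we refer to~\cite{HP,Simpson}. Given a first-order model $M$ and $Z\subseteq M$, let $M[Z]$ be the second-order structure whose sets are those $\Delta^0_1$-definable from $Z$. An \emph{$\omega$-extension} of a structure adds sets but no numbers. We say that $T$ is \emph{$\Pi^1_1$-conservative over} $T_0$ if $T_0+T$ and $T_0$ prove the same $\Pi^1_1$ sentences.

All our negative results use the following variant of~\cite[Lemma 4.3]{DSV}. The selection in it is primitive recursive, and the proof goes through in $\RCA_0$.

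\begin{lemma}\label{lem:select}
Given at most $N$ finite antichains, each of size at least $2N$, one can select two strings $\rho^0_A,\rho^1_A$ from each antichain $A$ so that all the selections are pairwise incomparable.
\end{lemma}

\begin{proof}
List each antichain twice. Take a longest string occurring in the list, select it for one entry containing it, and remove that entry. From the other entries delete the strings comparable with it. These are prefixes of it, so each entry loses at most one string. We can therefore repeat until the list is empty.
\end{proof}

\section{The optimal number of bounds}\label{sec:bounds}

\begin{theorem}\label{thm:sharp}
For all $k,m\geq1$, we have $\fo\TT^1_k\ured\RT^1_{[m]}$ if and only if $k\leq2m$. The reduction is uniform in $k$ and $m$.
\end{theorem}

We begin with the reduction. The idea is to raise the bound only after two more colors have been brought under control. Fix an instance $\seq{A,\Delta,\Gamma}$ of $\fo\TT^1_k$, and let $f=\Delta(A)$.

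A \emph{candidate} is a monochromatic set $S\cong2^{<n}$, for some $n\geq1$, such that $\Gamma(A,S)(0)$ converges and asks only about strings no longer than the shortest leaf of $S$. The candidates can be enumerated from the instance. For each solution $H$ to $f$ and all large $n$, the first $n$ levels of $H$ form a candidate.

A color $c$ is \emph{viable at} $\sigma$ if some $H\cong2^{<\omega}$ of color $c$ consists of extensions of $\sigma$. A candidate $S$ is \emph{correct} if its color is viable at each of its leaves. In that case we can attach two incomparable copies of $2^{<\omega}$ of this color properly above each leaf, so $\Gamma(A,S)(0)$ is a solution to our instance.

Let $c_t(\sigma)$ be the most frequent color among the extensions of $\sigma$ of length $|\sigma|+t$, taking the least in case of a tie.

\begin{lemma}\label{lem:viable}
For each $\sigma$ and all sufficiently large $t$, the color $c_t(\sigma)$ is viable at $\sigma$.
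\end{lemma}

\begin{proof}
Suppose $c=c_t(\sigma)$ for infinitely many $t$. Then the set $E$ of paths through $\sigma$ with infinitely many prefixes of color $c$ has measure at least $2^{-|\sigma|}/k$. Any string whose cylinder meets $E$ in positive measure has two incomparable extensions of color $c$ with the same property. Iterating this shows that $c$ is viable at $\sigma$.
\end{proof}

\begin{definition}
A set $Y$ of strings \emph{supports} a candidate $S$ if every leaf of $S$ has an extension in $Y$. Let $\varnothing\neq C\subseteq k$ and $q\geq1$. A \emph{$(C,q)$-net} is a finite set $\Lambda$ of strings, together with a finite set $\cF$ of candidates, such that every $q$-coloring of $\Lambda$ has a class that supports, for each $c\in C$, a member of $\cF$ of color $c$. The net is \emph{above} $\sigma$ if all members of $\Lambda$ extend $\sigma$.
\end{definition}

Part (1) of the next lemma is the rake argument of~\cite[Lemmas 5.5 and 5.6]{DSV}, for a single color.

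\begin{lemma}\label{lem:nets}
\
\begin{enumerate}
\item If $c$ is viable at $\sigma$, then for every $q$ there is a $(\set c,q)$-net above $\sigma$.
\item If the strings of a $(C,pq)$-net are divided into at most $p$ parts, then some part is a $(C,q)$-net with the same candidates.
\item If $\Lambda$ is a $(C,q)$-net and $\Lambda_\lambda$ is a $(D,q)$-net above $\lambda$ for each $\lambda\in\Lambda$, then $\bigcup_\lambda\Lambda_\lambda$ is a $(C\cup D,q)$-net, with the candidates of all these nets.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), choose a set $R\cong(q+1)^{<\omega}$ of color $c$ above $\sigma$. Consider the nonempty downward closed subsets of $R$ that contain exactly two successors of each of their members. They form a compact class of solutions to $f$, so there is an $n$ such that the first $n$ levels of each form a candidate. Let $\cF$ consist of these candidates, and let $\Lambda$ be the $n$th level of $R$. Extend a given $q$-coloring of $\Lambda$ downward by giving each node a color shared by two of its successors. The class of $\Lambda$ with the color of the root supports a member of $\cF$.

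For (2), if each part had a $q$-coloring showing that it is not a net, these would combine into such a $pq$-coloring of the whole set.

For (3), fix a $q$-coloring of the union. Give $\lambda$ the index of a class that works for $\Lambda_\lambda$. This class contains an extension of $\lambda$. Let $j$ index a class of the resulting coloring that works for $\Lambda$. Then class $j$ of the union supports candidates of all colors in $C\cup D$.
\end{proof}

\begin{proposition}\label{prop:upper}
If $k\leq2m$ then $\fo\TT^1_k\ured\RT^1_{[m]}$, uniformly in $k$ and $m$.
\end{proposition}

\begin{proof}
Let $p=k^2+k$ and $q_j=p^{m+1-j}$. We work in phases $j=1,2,\dots$, entering phase $j$ when the earlier phases have begun and we have found a $(C,q_j)$-net $(\Lambda,\cF)$ for some $C$ of size $2j-1$. Phase $1$ begins by Lemma~\ref{lem:nets}(1). There is no phase $m+1$, since $2m+1>k$.

During phase $j$ we search, for each $\lambda\in\Lambda$ and $c<k$, for one candidate $S_{\lambda,c}$ of color $c$ above $\lambda$, together with a $(\set c,q_j)$-net above each of its leaves. This search succeeds if $c$ is viable at $\lambda$. At the start of the phase we reserve a fresh number as a \emph{name} for each member of $\cF$ and for each prospective $S_{\lambda,c}$. We then announce a bound exceeding all names reserved so far. Thus at most $m$ bounds are announced.

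At time $t$, let $B_t$ consist of $\Lambda$ and the strings of the nets found so far in these searches. Call $c$ \emph{active at} $\rho$ if $c=c_t(\sigma)$ for some $\sigma\in B_t$ extending $\rho$. If some named candidate of the current phase has its color active at all its leaves, we append its name to $g$ and the current bound to $h$.

Let $j$ be the last phase. For all large $t$, every search that will succeed has done so, and $c_t(\sigma)$ is viable at $\sigma$ for every $\sigma\in B_t$. Any name output at such a time belongs to a correct candidate. We claim that a name is output at every such time.

Suppose not. For $c\in C$, let $Y_c$ be the set of $\lambda\in\Lambda$ at which $c$ is active. Then $Y_c$ supports no member of $\cF$ of color $c$.

Consider $\lambda\in\Lambda$ outside all the $Y_c$. The color $c=c_t(\lambda)$ is viable at $\lambda$ and is not in $C$. So $S_{\lambda,c}$ has been found, and it has a leaf $\rho$ at which $c$ is not active. Every $\sigma$ in the associated net above $\rho$ therefore has $c_t(\sigma)\notin C\cup\set c$. By Lemma~\ref{lem:nets}(2), this net contains a $(\set c,q_{j+1})$-net on which $c_t$ has a constant value $d$. Since $d$ is viable at each of its strings, parts (1) and (3) give a $(\set{c,d},q_{j+1})$-net above $\lambda$. Assign to $\lambda$ the set $\set{c,d}$, which has two elements and is disjoint from $C$.

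Now divide $\Lambda$ into at most $p$ parts, each of which either lies in one $Y_c$ or has a constant assigned set. Some part is a $(C,q_{j+1})$-net with candidates $\cF$, and it cannot lie in any $Y_c$. Lemma~\ref{lem:nets}(3) then yields a $(C',q_{j+1})$-net with $|C'|=2j+1$. This contradicts the choice of $j$ and proves the claim.

Hence $\seq{g,h}$ is an instance of $\RT^1_{[m]}$, and the color of any solution names a correct candidate $S$. We recover $S$ by rerunning the construction, and output $\Gamma(A,S)(0)$.
\end{proof}

To deduce~\eqref{eq:DSV}, run this procedure with the current bound on the range of $f$, and restart with fresh names whenever that bound proves too small.

We turn to the lower bound. Let $\Xi$ be a functional that ignores its first oracle and, given $H\cong2^{<\omega}$ with root $\rho$, outputs a code for an antichain of size $|\rho|$ in $H$. Call a number an \emph{answer} for a coloring $f$ of $2^{<\omega}$ if it is the output of $\Xi$ on some solution to $f$. The next lemma extends the diagonalizations in~\cite[Theorem 4.4]{DSV} and~\cite{Pauly}. The parameter $P$ will be needed in Section~\ref{sec:exponents}.

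\begin{lemma}\label{lem:guess}
Let $\ell\geq2N$, let $\alpha$ be a coloring of $2^{<\ell}$, and let $a_0,a_1$ be distinct colors not used by $\alpha$. Let $\cC$ be the space of extensions of $\alpha$ that give all remaining strings color $a_0$ or $a_1$. Suppose that $\cP\subseteq\cC\times2^\omega$ is closed and projects onto $\cC$, and that $\gamma_0,\dots,\gamma_{N-1}$ are continuous maps from relatively open subsets of $\cP$ to $\omega$. Then for some $(f,P)\in\cP$, no $\gamma_i(f,P)$ is an answer for $f$.
\end{lemma}

\begin{proof}
Let $\nu(f,P)$ be the number of $i$ for which $\gamma_i(f,P)$ is defined. Choose $f_0$ to maximize $j=\min\set{\nu(f_0,P):(f_0,P)\in\cP}$. The set where $\nu<j$ is compact, so its projection misses a clopen neighborhood $\mathcal U$ of $f_0$. Hence
\[
\cP'=\set{(f,P)\in\cP: f\in\mathcal U\text{ and }\nu(f,P)=j}
\]
is compact, and it projects onto $\mathcal U$ by the maximality of $j$. On $\cP'$ the partial tuple $(\gamma_i)_{i<N}$ is locally constant, so it takes finitely many values. The projections of its fibers are finitely many closed sets covering $\mathcal U$. One of them contains a nonempty open set $\mathcal V$. Fix the corresponding tuple.

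A solution to $f\in\cC$ has color $a_0$ or $a_1$, so its root has length at least $2N$. Thus only entries coding antichains of size at least $2N$ can be answers. Apply Lemma~\ref{lem:select} to those entries. Choose $f\in\mathcal V$ giving all sufficiently long extensions of each $\rho^i_A$ the color $a_i$. Then none of these antichains lies in a solution to $f$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
It remains to refute $\fo\TT^1_{2m+1}\ured\RT^1_{[m]}$. Suppose this holds via $\Phi$ and $\Psi$, and write $\seq{g_f,h_f}=\Phi(f,\mathrm{Id},\Xi)$. For $j\leq m$ we find a finite coloring $\alpha_j$, using only colors $\leq2j$, from which $\Phi$ already computes $j+1$ different values of $h_f$. For $j=m$ this is a contradiction.

Let $\alpha_0$ be a long enough part of the constant coloring $0$. Given $\alpha_j$ with $j<m$, let $N$ be the largest of the $j+1$ values. Pad $\alpha_j$ with color $0$ so that its domain is $2^{<\ell}$ with $\ell\geq2N$, and form $\cC$ with the colors $2j+1$ and $2j+2$. If $h_f$ were bounded by $N$ for all $f\in\cC$, then for each such $f$ one of the values
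\[
\gamma_i(f)=\Psi(\seq{f,\mathrm{Id},\Xi},g_f^{-1}(i))(0),\qquad i<N,
\]
would be an answer. This contradicts Lemma~\ref{lem:guess} with $\cP=\cC\times2^\omega$. So some $f\in\cC$ produces a larger value, and a long enough part of $f$ serves as $\alpha_{j+1}$.
\end{proof}

\section{Higher exponents}\label{sec:exponents}

For $n\geq2$, the freedom to raise the number of colors no longer helps, because one jump computes the final number. We use the following form of Jockusch's analysis of Ramsey's theorem~\cite{Jockusch}.

\begin{lemma}\label{lem:minhom}
Let $n\geq2$ and $g:[\omega]^n\to N$. Uniformly in $N$ and $g^{(n-1)}$ one can compute an infinite binary tree such that, for each of its paths $P$, the set $P\oplus g^{(n-1)}$ uniformly computes an infinite set on which $g$ depends only on its least argument.
\end{lemma}

\begin{proof}
The Erd\H os--Rado tree of $g$ is infinite, finitely branching, and uniformly $g$-computable. Each of its paths is an infinite set on which $g$ does not depend on its greatest argument. Since $g'$ bounds the branching, these paths are uniformly coded by the paths through a $g'$-computable binary tree. This proves the case $n=2$.

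For $n>2$, the uniform low basis theorem gives a path $X$ with $(X\oplus g')'$ uniformly computable from $g''$. Then $(X\oplus g)^{(n-2)}$ is uniformly computable from $g^{(n-1)}$, and we apply the inductive hypothesis to the induced coloring of $[X]^{n-1}$.
\end{proof}

\begin{theorem}\label{thm:exponent}
For every $n\geq2$, $\fo\TT^n_3\nured\RT^n_\N$. Hence $\fo\TT^n_\N\uequiv\fo\RT^n_\N$ if and only if $n=1$.
\end{theorem}

\begin{proof}
We use jump inversion in the manner of~\cite{BHK}. Let $r=n-1$. By the iterated form of Friedberg's theorem, each $c:2^{<\omega}\to3$ has an associated set $G_c$ with $G_c^{(r)}\equiv_{\mathrm T}c\oplus\varnothing^{(r)}$, both reductions being uniform in $c$. In particular, $G_c^{(r)}$ depends continuously on $c$. By the limit lemma, $G_c$ uniformly computes a $3$-valued function $\tilde c$ such that
\[
c(\sigma)=\lim_{t_1}\cdots\lim_{t_r}\tilde c(\sigma,t_1,\dots,t_r).
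\]
Let $\Delta(G_c)$ give the chain $\sigma_0\prec\dots\prec\sigma_r$ the color $\tilde c(\sigma_0,|\sigma_1|,\dots,|\sigma_r|)$. If $H$ solves $\Delta(G_c)$, then taking the limits along a path through $H$ shows that $H$ is monochromatic for $c$. So every solution to $\seq{G_c,\Delta,\Xi}$ is an answer for $c$.

Suppose $\fo\TT^n_3\ured\RT^n_\N$ via $\Phi$ and $\Psi$, and let $g_c=\Phi(G_c,\Delta,\Xi)$. The largest value of $g_c$ is uniformly computable from $G_c'$, so it is continuous in $c$. Hence there are $N$ and $\ell\geq2N$ such that $g_c$ is an $N$-coloring whenever $c$ is constantly $2$ on $2^{<\ell}$. Let $\cC$ consist of those such $c$ that use only the colors $0$ and $1$ elsewhere.

Let $\cP$ be the set of $(c,P)$ with $c\in\cC$ and $P$ a path through the tree given by Lemma~\ref{lem:minhom} for $g_c$. It is closed and projects onto $\cC$. For $(c,P)\in\cP$, divide the infinite set from that lemma into $Y_0,\dots,Y_{N-1}$, according to the color that each element determines. These sets are monochromatic for $g_c$ and depend continuously on $(c,P)$, and one of them is infinite. So one of the values $\gamma_i(c,P)=\Psi(\seq{G_c,\Delta,\Xi},Y_i)(0)$ is an answer for $c$, contrary to Lemma~\ref{lem:guess}. The last assertion now follows from~\eqref{eq:DSV}.
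\end{proof}

\section{A first-order consequence of the theorem for pairs}\label{sec:card}

We use the cardinality scheme (cf.~\cite{BCWWY}) in the following form.

\begin{statement}[$\CS^0_3$]
If $\varphi$ is $\Sigma^0_3$ and $(\forall x)(\exists y<k)\,\varphi(x,y)$, then there are $y<k$ and $x\neq x'$ such that $\varphi(x,y)$ and $\varphi(x',y)$.
\end{statement}

\noindent Its first-order version $\CS_3$ consists of $\Pi_5$ sentences, and it is not provable in $\IS_2$. Indeed, Paris and Kirby~\cite{PK} (see also~\cite[Section IV.1]{HP}) separate $\IS_2$ from $\BS_3$ by a nonstandard model of $\IS_2$ in which a partial $\Sigma_3$ function maps the standard numbers onto the whole model.

\begin{theorem}\label{thm:card}
$\RCA_0+\TT^2_2$ proves $\CS^0_3$. Hence $\TT^2_2$ is not conservative for $\Pi_5$ sentences over $\RCA_0+\BS^0_2$, or over $\RCA_0+\IS^0_2$.
\end{theorem}

\begin{proof}
Since $\TT^2_2$ implies $\RT^2_2$, we have $\BS^0_2$~\cite{Hirst}. Suppose $\CS^0_3$ fails for $k$ and $\varphi$. Write $\varphi(x,y)$ as $(\exists w)(\forall u)\,\psi(x,y,w,u)$, where $\psi$ is $\Sigma^0_1$ with set parameter $Z$. We show that the jump $Z'$ exists as a set, and derive a contradiction from this.

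Given $n$, take for each $y<k$ the least pair $\seq{x,w}<n$, if there is one, such that $(\forall u<n)\,\psi(x,y,w,u)$. Let $E_n$ be the set of first coordinates of these pairs. Then $|E_n|\leq k$, and $n\mapsto E_n$ is a total $\Delta^0_2$-definable map.

Each $x$ belongs to $E_n$ for all large $n$. To see this, fix $y<k$ and $w$ with $(\forall u)\,\psi(x,y,w,u)$. For every $\seq{x',w'}<\seq{x,w}$ with $x'\neq x$, there is a $u$ with $\neg\psi(x',y,w',u)$. By $\BS^0_2$ such witnesses exist below a common bound. So for all large $n$, the pair chosen for $y$ has first coordinate $x$.

Let $n(\ell)$ be the largest $n\leq\ell$ such that every element of $Z'$ below $n$ is enumerated by stage $\ell$. This is a total, nondecreasing, unbounded, $\Delta^0_2$-definable map, and the relation $n(\ell)\geq j$ is $\Pi^0_1$.

Define $c(\sigma)$ as follows. Apply Lemma~\ref{lem:select} to the members of $E_{n(|\sigma|)}$ that code antichains of size $2k$. Let $c(\sigma)=1$ if $\sigma$ extends some $\rho^1_A$, and $c(\sigma)=0$ otherwise. By the limit lemma there is a $2$-valued function $\tilde c$ with $c(\sigma)=\lim_t\tilde c(\sigma,t)$. Apply $\TT^2_2$ to the coloring $f(\sigma,\tau)=\tilde c(\sigma,|\tau|)$, obtaining $H$ of color $i$. Then $c$ is constantly $i$ on $H$.

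Fix an antichain $A\subseteq H$ of size $2k$, and $\ell_0$ such that its code is in $E_{n(\ell)}$ for all $\ell\geq\ell_0$. Let $g(\ell)$ be least such that every member of $A$ has an extension in $H$ with length in $[\ell,g(\ell)]$. The function $g$ exists by $\Delta^0_1$ comprehension.

We claim that $n(g(\ell))>n(\ell)$ for $\ell\geq\ell_0$. Otherwise the same selections are used to define $c$ at every length in $[\ell,g(\ell)]$. Every extension of $\rho_A^{1-i}$ with such a length then has color $1-i$, although one of them lies in $H$.

By $\Pi^0_1$ induction, the $j$th iterate of $g$ satisfies $n(g^j(\ell_0))\geq j$ for all $j$. So $Z'$ exists by $\Delta^0_1$ comprehension, and hence so does the function $n\mapsto E_n$. Applying $\BS^0_2$ with this function as a parameter, we find one $E_n$ containing all of $0,\dots,k$. This contradicts $|E_n|\leq k$.
\end{proof}

\section{Conservation for pairs}\label{sec:cons}

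We now show that new first-order consequences can arise only between $\IS^0_2$ and $\BS^0_3$.

\begin{theorem}\label{thm:cons}
$\WKL_0+\TT^2_2$ is $\Pi^1_1$-conservative over each of
\[
\text{\upshape(a) }\ \RCA_0+\BS^0_2+\neg\IS^0_2,\qquad\qquad\text{\upshape(b) }\ \RCA_0+\BS^0_3 .
\]
\end{theorem}

The framework is that of Chong, Slaman, and Yang~\cite{CSY} and of~\cite{LPY}: a construction along a cut decides the jump of a solution in blocks. The ingredients particular to trees are reservoirs of random chains, and decisions that survive later pruning. We also use a finite grouping argument of the kind introduced by Patey and Yokoyama~\cite{PY}. We know~\cite{Hwang} only through~\cite{Patey}, and claim no novelty for what our argument gives for $\RT^2_2$ alone.

We use the following known results, where $M$ is countable and $n\in\set{2,3}$.
\begin{itemize}
\item If $M[Z]\models\BS^0_n$, then it has an $\omega$-extension satisfying $\WKL_0+\BS^0_n$ (H\'ajek~\cite{Hajek}).
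\item $\WKL_0$ proves that every set belongs to a countable coded $\omega$-model of $\WKL_0$~\cite[Section VIII.2]{Simpson}.
\item If $M[W]\models\BS^0_n$ and $W=\seq{W_e:e\in M}$, then there is a cohesive set $C$ with $M[W\oplus C]\models\BS^0_n$~\cite{CSY,Belanger}. That is, $C$ is unbounded, and for each $e$ one of $C\cap W_e$ and $C\smallsetminus W_e$ is bounded.
\item Every countable model of $\RCA_0^*$ has an $\omega$-extension satisfying $\WKL_0^*$, and these theories prove $\BS^0_1$ (Simpson and Smith~\cite{SS}).
\end{itemize}

Fix a countable model $M[Z]$ of (a) or (b), and an instance $f$ of $\TT^2_2$ in it. Our task is to add a solution while preserving the relevant bounding scheme. By the results above, there is a set $V=W\oplus C$ preserving that scheme such that $\cW=\set{W_e:e\in M}$ contains $Z$, $(M,\cW)\models\WKL_0$, and $C$ is cohesive for $W$. From now on, ``finite'' means coded in $M$, and arithmetical complexity is measured relative to $V$.

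Call $X\in\cW$ \emph{large} if $C\smallsetminus X$ is bounded. This is a $\Sigma^0_2$ property of an index for $X$. By cohesiveness and $\BS^0_2$, every finite coloring in $\cW$ of a large set has a large class.

\begin{definition}
A \emph{family} is a nonempty set of chains closed under subsets. Let $\delta\in(0,1]$ be rational. A family $\cS$ is \emph{$\delta$-thick on} a finite set $J$ if there is a random chain $\mathbf c\in\cS$, with rational probabilities and with all lengths in $J$, such that
\begin{itemize}
\item $\Pr[\sigma\in\mathbf c]\leq2^{-|\sigma|}$ for every string $\sigma$;
\item $\Pr[\mathbf c\text{ contains a string of length }l]\geq\delta$ for every $l\in J$.
\end{itemize}
It is $\delta$-thick on an infinite set if it is so on each finite subset. For $e\in\cS$ and $i<2$, let
\[
\cS[e,i]=\set{d: e\cup d\in\cS,\text{ and }\sigma\prec\tau\text{ and }f(\sigma,\tau)=i\text{ for all }\sigma\in e,\ \tau\in d}.
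\]
A \emph{reservoir} over a finite nonempty antichain $\Lambda$ is a sequence $\cR=\seq{\cR_\lambda:\lambda\in\Lambda}$ in $\cW$, where $\cR_\lambda$ is a family of chains of proper extensions of $\lambda$, such that for some $\delta$ and some large $X$ every $\cR_\lambda$ is $\delta$-thick on $X$.
\end{definition}

\noindent Thickness passes to subsets of $J$, by restricting $\mathbf c$. On a finite set it says that a finite system of rational linear inequalities is solvable, which is decidable by Fourier--Motzkin elimination. So thickness on an infinite set is $\Pi^0_1$, and being a reservoir is $\Sigma^0_2$.

A \emph{forest over} $\Lambda$ is a finite set $T$ of proper extensions of members of $\Lambda$, which are its \emph{roots}. Its leaves and successors are computed in $\Lambda\cup T$. The \emph{branch} of a leaf $\rho$ is $e_\rho=\set{\sigma\in T:\sigma\preceq\rho}$.

\begin{definition}
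Fix a reservoir $\cR$ over $\Lambda$. A \emph{game} is a set in $\cW$ of sequences $(\chi,T^0,\dots,T^j)$, called \emph{plays with $j$ moves}, where $\chi:\Lambda\to2$, each $T^u$ is a forest over $\Lambda$, and $T^0=\varnothing$. We require every $(\chi,\varnothing)$ to be a play.

Consider a play with last forest $T$, and families $\cQ_\rho$ indexed by the leaves of $T$. We say $\cQ$ \emph{fits} the play if $e_\rho\in\cR_\lambda$ and $\cQ_\rho\subseteq\cR_\lambda[e_\rho,\chi(\lambda)]$ whenever $\lambda\preceq\rho$. The play \emph{continues in} $\cQ$ if it extends by one move to a forest whose branches above each root $\lambda$ all have the form $e_\rho\cup d$, with $\rho\succeq\lambda$ a leaf of $T$ and $d\in\cQ_\rho$.
\end{definition}

The next lemma would be immediate with $\Sigma^0_2$ induction. The point is that bounding suffices.

\begin{lemma}\label{lem:block}
Suppose all plays of a game have fewer than $L$ moves. Then there is a play, and a reservoir fitting it, in which it does not continue.
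\end{lemma}

\begin{proof}
Suppose not. Let $m=|\Lambda|$, and let the $\cR_\lambda$ be $\delta_0$-thick on the large set $X$. Call a finite nonempty $J\subseteq X$ \emph{$n$-good} if every play whose forests lie in $2^{<n}$ continues in every $\cQ$ that fits it, has all its lengths in $J$, and consists of families $8^{-n}$-thick on $J$. This notion is decidable from a set in $\cW$, and passes to finite supersets within $X$.

Every large $Y\subseteq X$ has an $n$-good subset. Otherwise, the counterexamples for the initial segments of $Y$ form an infinite bounded tree under restriction. A path in $\cW$ then gives a play and a fitting reservoir, $8^{-n}$-thick on $Y$, in which the play does not continue.

Put $\theta(n)=2^{2m4^n}$. A \emph{block of order $q$} is a pair $(n,J)$, with $J\subseteq X\smallsetminus n$ finite, such that every coloring of $J$ with $\theta(n)^q$ colors has an $n$-good class. Such blocks exist for all $n$ and $q$. Otherwise weak K\"onig's lemma would give a finite coloring of $X\smallsetminus n$ in $\cW$ with no $n$-good set inside a class, yet some class is large. As in Lemma~\ref{lem:nets}(2), a $\theta(n)$-coloring of a block of order $q+1$ has a class of order $q$.

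A \emph{system} is a finite sequence of blocks $(n_j,J_j)$ with $\max J_j<n_{j+1}$. By primitive recursion in $\cW$, there are systems of every length and order. Thickness on a system means thickness on $\bigcup_jJ_j$.

\smallskip
\noindent\emph{Claim.} From $m,\delta,N,q$ one can primitive recursively compute $N^*,q^*$ with the following property. Suppose families $\cS_\lambda$, for $\lambda\in\Lambda$, are $\delta$-thick on a system of length $N^*$ and order $q^*$. Then there are $n$, an $n$-good set $J$, a map $\chi:\Lambda\to2$, and families $\cS'_\lambda\subseteq\cS_\lambda$ of chains in $2^{<n}$, such that
\begin{enumerate}
\item the $\cS'_\lambda$ are $(\delta^{2m}/8)$-thick on a common system of length $N$ and order $q$;
\item $\cS_\lambda[e,\chi(\lambda)]$ is $8^{-n}$-thick on $J$ for every $e\in\cS'_\lambda$.
\end{enumerate}

To prove the claim, let $\eta=\delta^m$. Increase $N$ so that $N\geq2/\eta$ and $2^{-N}\leq\eta^2/8$. By the finite Ramsey theorem, choose $N^*$ so that every coloring of the pairs from $N^*$ with $2^m+1$ colors has a monochromatic set of size $N+1$. Let $q^*=q+1+N^*$.

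Take independent random chains $\mathbf c_\lambda$ witnessing thickness. For lengths $l'<l$ in the system, let $g(l',l)$ be the first $\chi$ such that, for each $\lambda$, with probability at least $\eta^2/4$ the chain $\mathbf c_\lambda$ contains a pair of lengths $l',l$ and color $\chi(\lambda)$. If there is none, let $g(l',l)=*$.

Among any $N$ lengths, some pair has $g\neq*$. Indeed, let $A_l$ be the event that every $\mathbf c_\lambda$ contains a string of length $l$, so that $\Pr[A_l]\geq\eta$. The number $\xi$ of these $N$ events that occur has mean $\mu\geq N\eta\geq2$. So $\xi(\xi-1)$ has mean at least $\mu^2-\mu\geq N^2\eta^2/2$. Hence two of the events occur together with probability at least $\eta^2/2$, and for each $\lambda$ we take the likelier color.

Now treat the blocks from last to first. When treating $(n_j,J_j)$, first shrink $J_j$ so that, for each $l'$ in an earlier block, $g(l',l)$ is independent of $l\in J_j$. Then shrink each earlier block so that this value is constant on it. Each shrinking of a block $(n,J)$ uses at most $\theta(n)$ colors, and each block is shrunk at most $N^*$ times. We obtain blocks of order $q+1$ with $g$ constant between any two. By the choice of $N^*$, some $N+1$ of them have the same constant throughout. By the previous paragraph it is a map $\chi$. Let $(n,J)$ be the last of these blocks, and $U$ the union of the others. Note that $n\geq N$.

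For $l\in J$, if $\mathbf c_\lambda$ contains a string $\tau$ of length $l$, put
\[
\mathbf e_{\lambda,l}=\set{\sigma\in\mathbf c_\lambda:|\sigma|\in U\text{ and }f(\sigma,\tau)=\chi(\lambda)}.
\]
Otherwise leave $\mathbf e_{\lambda,l}$ undefined. Let $P_{\lambda,l}$ be the set of values that it takes with probability at least $8^{-n}$. There are at most $4^n$ chains in $2^{<n}$. So we can shrink $J$ to an $n$-good set on which each $P_{\lambda,l}$ has a constant value $P_\lambda$. Let $\cS'_\lambda$ be the closure of $P_\lambda$ under subsets.

Fix $l\in J$. The chain $\mathbf e_{\lambda,l}$ meets each length in $U$ with probability at least $\eta^2/4$. It takes a value outside $P_\lambda$ with probability at most $4^n8^{-n}\leq\eta^2/8$. Replacing it by $\varnothing$ when it is undefined or outside $P_\lambda$ gives a witness for (1). For $e\in P_\lambda$, the random chain
\[
\set{\tau\in\mathbf c_\lambda:|\tau|\in J\text{ and }\mathbf e_{\lambda,|\tau|}=e}
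\]
witnesses (2), for $e$ and for all its subsets. Both witnesses are subchains of $\mathbf c_\lambda$, so they obey the upper bound in the definition of thickness. The claim is proved.

\smallskip
Starting with $\cS^0=\cR$ and a system of sufficient length and order, apply the claim $2^mL$ times. The parameters are given by primitive recursion and the iteration concerns finite objects, so $\IS^0_1$ suffices. Application $u$ yields $n_u$, $J_u$, $\chi_u$, and families $\cS^{u+1}_\lambda\subseteq\cS^u_\lambda$. Some $\chi$ equals $\chi_u$ for $L$ values of $u$.

Go through these values in decreasing order, beginning with the play $(\chi,\varnothing)$. On reaching $u$, assume that all branches above $\lambda$ in all forests played so far lie in $\cS^{u+1}_\lambda$. Then these forests lie in $2^{<n_u}$. By (2) and the goodness of $J_u$, the play continues in the families $\cS^u_\lambda[e_\rho,\chi(\lambda)]$, restricted to lengths in $J_u$. The new branches lie in $\cS^u_\lambda$, so the assumption is maintained. We reach a play with $L$ moves, a contradiction.
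\end{proof}

We next use this lemma to control the jump. A \emph{stem} is a finite order embedding $S$ into $2^{<\omega}$ with $S(\seq{})=\seq{}$, whose domain is a set of strings closed under prefixes and siblings. Its \emph{tips} are its maximal values. Since $|S(\nu)|\geq|\nu|$, only finitely many stems have their values in a given $2^{<b}$. Let $D(S)$ consist of
\begin{itemize}
\item the numbers $2j$ such that $S$ is defined on all strings of length at most $j$;
\item the numbers $2e+1$ such that the $e$th machine with oracles $S$ and $Z$ halts on input $e$ within $|S|$ steps, querying the function $S$ only on its domain.
\end{itemize}
Thus $D(S)$ grows with $S$. A stem $S'\supseteq S$ \emph{extends $S$ into} a finite set $F$ if its new values lie in $F$. Let $r_b(S,F)$ be the maximum of $|D(S')\cap b|$ over such $S'$. It is monotone in $F$.

Let $T$ be a forest over $\Lambda$. For $\Lambda'\subseteq\Lambda$, write $T[\Lambda']$ for the part of $T$ above $\Lambda'$, a forest over $\Lambda'$. We call $T$ \emph{$K$-wide} if every non-leaf of $\Lambda\cup T$ has at least $K$ successors. It is \emph{$\chi$-homogeneous} if its comparable pairs above each root $\lambda$ have color $\chi(\lambda)$. For $0<\eps\leq1$, an \emph{$\eps$-pruning} of $T$ is a downward closed $T'\subseteq T$ in which each node of $\Lambda\cup T'$ keeps at least the fraction $\eps$ of its successors. The leaves of $T'$ are then leaves of $T$.

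\begin{lemma}\label{lem:stage}
Let $\cR$ be a reservoir over $\Lambda$, and fix $b$, $\eps$, and $K\geq2$. Let $L=2+2^{|\Lambda|}bv$, where $v$ is the number of stems with values in $2^{<b}$. There are a map $\chi$, a $\chi$-homogeneous $\eps^LK$-wide forest $T$ with a string above every root, and a reservoir $\cQ$ over the leaves of $T$, such that the following hold.
\begin{enumerate}
\item $e_\rho\in\cR_\lambda$ and $\cQ_\rho\subseteq\cR_\lambda[e_\rho,\chi(\lambda)]$ for every root $\lambda$ and leaf $\rho\succeq\lambda$.
\item Let $S$ be a stem with values in $2^{<b}$, and $T'$ an $\eps$-pruning of some $T[\Lambda']$. Let $E$ be a $K$-wide forest over the leaves $\rho$ of $T'$, with its branches in the corresponding $\cQ_\rho$. If $T'\cup E$ is $\chi$-homogeneous, then it has an $\eps^L$-pruning $F$ with $r_b(S,F)=r_b(S,F\cap T)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Define a game in which all forests must be $\chi$-homogeneous. The first move is to any $K$-wide forest with a string above every root. A later move replaces $T^u$ by $T^{u+1}=T'\cup E$, where $T'$ is an $\eps$-pruning of $T^u$ and $E$ is a $K$-wide forest over the leaves of $T'$. It is allowed only if there are $\Lambda'\subseteq\Lambda$ and a stem $S$ with values in $2^{<b}$ such that
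\[
r_b(S,F)>r_b(S,F\cap T^u)\quad\text{for every $\eps^L$-pruning $F$ of }T^{u+1}[\Lambda'].
\]

Suppose a play had $L$ moves. A deleted string is never added again. So the sets $F^u=T^L\cap T^u$ satisfy $F^{u+1}\cap T^u=F^u$, and $F^u$ is an $\eps^L$-pruning of $T^u$. Hence $\sum_{\Lambda',S}r_b(S,F^u[\Lambda'])$ increases at each of the $L-1$ later moves. But this sum is at most $L-2$.

Lemma~\ref{lem:block} now gives a play, with last forest $T$, that does not continue in a fitting reservoir $\cQ$. A family that is $\delta$-thick on $\set l$ contains at least $\delta2^l$ singletons of length $l$. So a first move is possible in any reservoir, and our play has at least one move. As it has fewer than $L$, the forest $T$ is $\eps^LK$-wide. Part (1) says that $\cQ$ fits. If (2) failed, the play would continue in $\cQ$ with $T'\cup E\cup T[\Lambda\smallsetminus\Lambda']$.
\end{proof}

We now iterate Lemma~\ref{lem:stage}. In case (a), fix a $\Sigma^0_2$ formula $\varphi$ that holds at $0$, is preserved by successor, and fails at some number $a$. In case (b), let $\varphi$ be always true and let $a=0$.

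Start with $\Lambda_0=\set{\seq{}}$, the reservoir $\cR^0$ of all chains of nonempty strings, $\eps_0=2^{-a}$, and $K_{-1}=2$. Let $x_0$ code these data. At stage $s$, apply the lemma to $\cR^s$ and $\Lambda_s$ with $b=x_s$, $\eps=\eps_s$, and $K=K_s$. Here, with $L_s$ the number $L$ of the lemma,
\[
\eps_{s+1}=\eps_s^{L_s+1}\qquad\text{and}\qquad K_s=K_{s-1}/\eps_{s+1}^2 .
\]
We obtain $\chi_s$, a forest $T_s$ with set of leaves $\Lambda_{s+1}$, and a reservoir $\cR^{s+1}$. The conclusion of the lemma is a $\Sigma^0_2$ property of these objects, with reservoirs given by indices. Let $x_{s+1}$ be the least number above $x_s$ that codes $s+1$, the new parameters, such objects, and witnesses for this property and for $\varphi(s+1)$. Codes are taken to exceed the lengths of the strings in them. Thus $x_{s+1}$ is the least $y$ satisfying a fixed $\Pi^0_1$ relation $\Theta(x_s,y)$.

Let $I$ be the set of $s$ for which $\seq{x_0,\dots,x_s}$ exists as a finite sequence. It is a $\Sigma^0_2$ initial segment closed under successor. In case (b), $I=M$. In case (a), every element of $I$ is less than $a$. In both cases \emph{the numbers $x_s$ are unbounded}. This is clear in case (b). In case (a), if they were below $d$, we could define $I$ from the restriction of $\Theta$ to $d\times d$. That restriction is finite, so induction would give $a\in I$.

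The construction has the following properties, for $s\leq t$ in $I$.
\begin{enumerate}
\item[(P1)] Every chain in $T_s\cup\dots\cup T_t$ above $\lambda\in\Lambda_s$ belongs to $\cR^s_\lambda$.
\item[(P2)] If $\sigma\in T_s$ lies above $\lambda\in\Lambda_s$ and $\sigma\prec\tau\in T_t$, then $f(\sigma,\tau)=\chi_s(\lambda)$.
\item[(P3)] Every $\eps_{s+1}$-pruning of a part $T_s[\Lambda']$ is $K_{s-1}$-wide.
\end{enumerate}
Here (P1) follows from Lemma~\ref{lem:stage}(1) by downward induction on $s$. Property (P2) is homogeneity if $s=t$, and follows from (P1) and Lemma~\ref{lem:stage}(1) if $s<t$. Property (P3) holds by the choice of $K_s$.

An \emph{$\eps$-tower of color $i$} on stages $s_0<\dots<s_r$ is a union of layers $F_0\cup\dots\cup F_r$ of the following form. The layer $F_j$ is an $\eps$-pruning of $T_{s_j}[\Lambda'_j]$, for a nonempty $\Lambda'_j\subseteq\Lambda_{s_j}$ on which $\chi_{s_j}$ equals $i$. The set $\Lambda'_{j+1}$ consists of exactly one extension of each leaf of $F_j$. By (P2), such a tower is monochromatic with color $i$.

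\begin{lemma}\label{lem:tower}
For every $\eps_0$-tower on stages $s_0<\dots<s_r$, there are stems $S_0\subseteq\dots\subseteq S_r$ such that the nonempty values of $S_j$ lie in $F_0\cup\dots\cup F_j$, its tips lie in $F_j$, and
\[
D(S_{j'})\cap x_{s_j}=D(S_j)\cap x_{s_j}\qquad\text{whenever }j\leq j'\leq r.
\]
\end{lemma}

\begin{proof}
Before treating $s=s_j$, we have a stem $S$ with values in $2^{<x_s}$, and an $\eps_s$-tower on $s_j,\dots,s_r$ whose roots include an extension of each tip of $S$. Initially these are the one-point stem and the given tower.

By (P1) and (P3), the layers after the first form a $K_s$-wide forest over the leaves of the first, with branches in $\cR^{s+1}$. So Lemma~\ref{lem:stage}(2) gives an $\eps_s^{L_s}$-pruning $F$ of the tower such that
\[
r_{x_s}(S,F)=r_{x_s}(S,F\cap T_s).
\]
The successors of a leaf of one layer are those of a single root of the next, so $F$ is an $\eps_{s+1}$-tower.

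Let $S_j$ extend $S$ into $F\cap T_s$ and attain this maximum. By (P3), $F\cap T_s$ is $2$-wide, so we may enlarge $S_j$ by splitting any tip of $S$ that is still a tip. Continue with $S_j$ and the tower $F\smallsetminus T_s$. All later stems extend $S$ into $F$, so they add nothing to $D(S_j)\cap x_s$. This induction involves only boundedly many finite objects, and so can be carried out in $M$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cons}]
Let $\cN$ be the structure on $M$ whose sets are those $\Delta^0_2$-definable from $V$. It satisfies $\RCA_0^*$, and in case (b) it satisfies $\RCA_0+\BS^0_2$. It contains $\set{x_s:s\in I}$, since this set is unbounded and has an increasing $\Sigma^0_2$ enumeration.

We first find a color $i$, a set $I_0$ cofinal in $I$, and stems $S_s$ for $s\in I_0$, satisfying the following condition.
\begin{itemize}
\item[$(*)$] The nonempty values of $S_s$ lie in $2^{<x_{s+1}}$ and form a monochromatic set of color $i$. For $s<t$ in $I_0$, the stem $S_t$ extends $S_s$, shares no tip with it, and satisfies $D(S_t)\cap x_s=D(S_s)\cap x_s$.
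\end{itemize}
The set of pairs $(x_s,S_s)$ will belong to an $\omega$-extension $\cN^*\models\RCA_0^*$ of $\cN$.

\emph{Case (a).} For $t\in I$, call $\seq{(i_s,S_s):s<t}$ \emph{admissible} if for each $i<2$ the stems with $i_s=i$ satisfy $(*)$. Such a sequence exists for every $t\in I$. To see this, label each leaf of $\bigcup_{s<t}T_s$ by $\seq{\chi_s(\lambda_s):s<t}$, where $\lambda_s$ is its prefix in $\Lambda_s$. There are at most $2^a$ labels. Working downward, give each node the most frequent label among its successors. This yields a $2^{-a}$-pruning whose leaves all have one label $\seq{i_s:s<t}$. For each $i$ occurring in that label, the pruning contains an $\eps_0$-tower of color $i$ on the stages with $i_s=i$. Now apply Lemma~\ref{lem:tower}.

Write entry $s$ of a sequence in a block of at least $x_{s+1}$ bits, whose length is an elementary function of $x_{s+1}$. Since the $x_s$ are unbounded, these blocks exhaust $M$. The binary strings whose complete blocks code an admissible sequence thus form an infinite tree in $\cN$. It has a path in some $\omega$-extension $\cN^*\models\WKL_0^*$. Choose $i$ such that $I_0=\set{s:i_s=i}$ is cofinal in $I$.

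\emph{Case (b).} Let $\cN^*=\cN$. Suppose that for every $s$ there is a $t\geq s$ such that each member of $\Lambda_s$ has an extension $\lambda\in\Lambda_t$ with $\chi_t(\lambda)=0$. Then recursion in $\cN$ gives a $1$-tower of color $0$ with unboundedly many layers. Otherwise there is an $s$ such that, for every $t\geq s$, some member of $\Lambda_s$ has only extensions of color $1$ in $\Lambda_t$. By $\BS^0_2$ in $\cN$, one member does so for unboundedly many $t$, and these stages carry a $1$-tower of color $1$. All $\eps_s$ equal $1$, so the proof of Lemma~\ref{lem:tower} chooses each stem without reference to later layers. Recursion in $\cN$ therefore gives stems satisfying $(*)$.

In either case, let $G=\bigcup_{s\in I_0}S_s$ and $D=\bigcup_{s\in I_0}D(S_s)$. We have $D\cap x_s=D(S_s)\cap x_s$ for $s\in I_0$, so $D\in\cN^*$. The set $\set{j:2j\in D}$ contains $0$, and it is closed under successor because every tip is later split. By induction in $\cN^*$, it is all of $M$. Hence $G$ is a total order embedding, and each finite part of it lies in some $S_s$. The set of all values $G(0\nu)$ is then a solution to $f$ that is $\Delta^0_1$ in $G$.

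Moreover, $(G\oplus Z)'=\set{e:2e+1\in D}$ belongs to $\cN^*$. So formulas that are $\Sigma^0_1$ in $G\oplus Z$ define sets of $\cN^*$, and for $n\geq1$ those that are $\Sigma^0_{n+1}$ in $G\oplus Z$ are $\Sigma^0_n$ over $\cN^*$. It follows that $M[G\oplus Z]$ satisfies $\RCA_0+\BS^0_2$, and in case (b) also $\BS^0_3$.

Finally, suppose a $\Pi^1_1$ sentence is not provable from (a), respectively (b). Then it fails in a countable model of that theory of the form $M[Z]$. Alternate the construction above with H\'ajek's theorem, so that every instance of $\TT^2_2$ and of weak K\"onig's lemma is eventually solved. The union is an $\omega$-extension satisfying the same theory together with $\WKL_0+\TT^2_2$, and the sentence still fails in it.
\end{proof}

\begin{corollary}\label{cor:between}
The first-order consequences of $\RCA_0+\TT^2_2$ include $\BS_2+\CS_3$, and each of them is provable in $\BS_2+(\IS_2\to\BS_3)$.
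\end{corollary}

Over $\RCA_0+\IS^0_2$, the principle $\TT^1$ is provable~\cite{CHM} and $\WKL_0+\RT^2_2$ is $\Pi^1_1$-conservative~\cite{CJS}. Combined with these facts, case (a) of the theorem recovers the conservativity of both $\TT^1$~\cite{Patey} and $\RT^2_2$~\cite{Hwang} over $\RCA_0+\BS^0_2$.

\section{Questions}\label{sec:questions}

Corollary~\ref{cor:between} leaves undecided only what happens in models of $\IS_2+\CS_3+\neg\BS_3$.

\begin{question}
Is the first-order part of $\RCA_0+\TT^2_2$ axiomatized by $\BS_2+\CS_3$? Does $\RCA_0+\IS^0_2+\TT^2_2$ prove $\BS^0_3$?
\end{question}

The proof of Theorem~\ref{thm:exponent} uses a third color to wait for the number of colors of the opposing instance. In view of the case $m=1$ of Theorem~\ref{thm:sharp}, this may be unavoidable.

\begin{question}
Is $\fo\TT^n_2\ured\RT^n_\N$ for $n\geq2$?
\end{question}

\begin{thebibliography}{99}

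\bibitem{Belanger} D.~Belanger, \emph{Conservation theorems for the cohesiveness principle}, preprint, 2022.

\bibitem{BCWWY} D.~Belanger, C.~T. Chong, W.~Wang, T.~L. Wong, and Y.~Yang, \emph{Where pigeonhole principles meet K\"onig lemmas}, Trans. Amer. Math. Soc. 374 (2021), 8275--8303.

\bibitem{BHK} V.~Brattka, R.~H\"olzl, and R.~Kuyper, \emph{Monte Carlo computability}, Proceedings of STACS 2017.

\bibitem{CJS} P.~Cholak, C.~Jockusch, and T.~Slaman, \emph{On the strength of Ramsey's theorem for pairs}, J. Symbolic Logic 66 (2001), 1--55.

\bibitem{CLWY} C.~T. Chong, W.~Li, W.~Wang, and Y.~Yang, \emph{On the strength of Ramsey's theorem for trees}, Adv. Math. 369 (2020).

\bibitem{CSY} C.~T. Chong, T.~Slaman, and Y.~Yang, \emph{$\Pi^1_1$-conservation of combinatorial principles weaker than Ramsey's theorem for pairs}, Adv. Math. 230 (2012), 1060--1077.

\bibitem{CWY} C.~T. Chong, W.~Wang, and Y.~Yang, \emph{Conservation strength of the infinite pigeonhole principle for trees}, arXiv:2110.06026.

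\bibitem{CHM} J.~Chubb, J.~Hirst, and T.~McNicholl, \emph{Reverse mathematics, computability, and partitions of trees}, J. Symbolic Logic 74 (2009), 201--215.

\bibitem{CGM} J.~Corduan, M.~Groszek, and J.~Mileti, \emph{Reverse mathematics and Ramsey's property for trees}, J. Symbolic Logic 75 (2010), 945--954.

\bibitem{DSV} D.~Dzhafarov, R.~Solomon, and M.~Valenti, \emph{The tree pigeonhole principle in the Weihrauch degrees}, arXiv:2312.10535.

\bibitem{DSY} D.~Dzhafarov, R.~Solomon, and K.~Yokoyama, \emph{On the first-order parts of problems in the Weihrauch degrees}, Computability 13 (2024).

\bibitem{Hajek} P.~H\'ajek, \emph{Interpretability and fragments of arithmetic}, in Arithmetic, Proof Theory, and Computational Complexity, Oxford University Press, 1993, 185--196.

\bibitem{HP} P.~H\'ajek and P.~Pudl\'ak, \emph{Metamathematics of First-Order Arithmetic}, Springer, 1993.

\bibitem{Hirst} J.~Hirst, \emph{Combinatorics in Subsystems of Second Order Arithmetic}, Ph.D. thesis, Pennsylvania State University, 1987.

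\bibitem{Hwang} Hwang, proof of the $\Pi^1_1$-conservativity of $\RT^2_2$ over $\RCA_0+\BS^0_2$, 2026, as reported in~\cite[Section 1.1]{Patey}.

\bibitem{Jockusch} C.~Jockusch, \emph{Ramsey's theorem and recursion theory}, J. Symbolic Logic 37 (1972), 268--280.

\bibitem{LPY} Q.~Le Hou\'erou, L.~Levy Patey, and K.~Yokoyama, \emph{Conservation of Ramsey's theorem for pairs and well-foundedness}, arXiv:2402.11616.

\bibitem{LP} Q.~Le Hou\'erou and L.~Patey, \emph{$\Pi^0_4$ conservation of a Carlson-Simpson lemma for 1-variable words}, arXiv:2607.28116.

\bibitem{PK} J.~Paris and L.~Kirby, \emph{$\Sigma_n$-collection schemas in arithmetic}, in Logic Colloquium '77, North-Holland, 1978, 199--209.

\bibitem{Patey} L.~Patey, \emph{The first-order part of the Ordered Variable Word theorem}, arXiv:2610.27643.

\bibitem{PY} L.~Patey and K.~Yokoyama, \emph{The proof-theoretic strength of Ramsey's theorem for pairs and two colors}, Adv. Math. 330 (2018), 1034--1070.

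\bibitem{Pauly} A.~Pauly, \emph{More on the indivisibility of $\mathbb Q$}, arXiv:2407.03722.

\bibitem{Simpson} S.~Simpson, \emph{Subsystems of Second Order Arithmetic}, second edition, Cambridge University Press, 2009.

\bibitem{SS} S.~Simpson and R.~Smith, \emph{Factorization of polynomials and $\Sigma^0_1$ induction}, Ann. Pure Appl. Logic 31 (1986), 289--306.

\end{thebibliography}

\end{document}
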